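# Strong uniqueness and its failure for Dirichlet operators of regularized stochastic quantization with exponential/trigonometric interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet operators of the stochastic quantization equations with mobility $(1-\Delta)^{-\gamma}$, $0<\gamma\le1$, for the Høegh-Krohn and sine-Gordon fields with charge $a$ on the two-dimensional torus. For every such $\gamma$ they are essentially self-adjoint on cylinder functions when $a^2<8\pi$ and $a^2<4\pi$, respectively. The sine-Gordon operator is $L^p$-unique for every finite $p$. For the Høegh-Krohn operator this is false: if $0<\gamma<1$ and $a$ is small, $L^p$-uniqueness breaks down at a finite exponent of order $a^{-2}$.

## 1. Introduction

Stochastic quantization realizes a Euclidean field $\mu\propto e^{-V}\mu_0$, where $\mu_0$ is the massive free field, as the equilibrium of a diffusion. Jona-Lasinio and Mitter [JM] carried this out for the regularized equation
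$$\partial_tX=-\tfrac12(1-\Delta)^{1-\gamma}X-\tfrac12(1-\Delta)^{-\gamma}DV(X)+(1-\Delta)^{-\gamma/2}\dot W,\tag{1.1}$$
and Albeverio and Röckner [AR] solved such equations by Dirichlet forms. The generator is known explicitly only on cylinder functions. The strong uniqueness problem asks whether this restriction determines a $C_0$-semigroup on $L^p(\mu)$. Eberle's book [E] gives the general theory.

For polynomial interactions with regularization, strong uniqueness goes back to [LR, DT]. For $\gamma=0$, $L^p$-uniqueness of the $\phi^4_2$ operator for all finite $p$ was proved by Da Prato and Debussche [DD] on the torus and by Nagoji [N] on the plane. Kawabi and Nagoji have announced a strong uniqueness result for the exponential model with $\gamma=0$ [KN].

For the regularized exponential and trigonometric models, following the $L^1$ results of Wu [W], Albeverio, Kawabi, Mihalache and Röckner [AKMR, Theorem 2.4] proved $L^p$-uniqueness if
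$$a^2<4\pi\gamma,\qquad 1\le p<\tfrac12\big(1+4\pi\gamma/a^2\big).\tag{1.2}$$

One would like to remove both restrictions. We show that this is possible for the trigonometric model. For the exponential model we obtain essential self-adjointness for all $\gamma\in(0,1]$ and all $a^2<8\pi$, and we enlarge the range of $p$. However, **the restriction on $p$ cannot be removed**. For $0<\gamma<1$ and small $a$, uniqueness fails when $p\ge C_\gamma/a^2$. This happens although $\mu$ is log-concave and the operator maps cylinder functions into every $L^p(\mu)$. We have not determined the critical exponent exactly, nor whether it is finite for all charges.

The failure comes from the linearization of (1.1), which has no maximum principle when $0<\gamma<1$. Nested short-lived wave packets can multiply the total mass of a linear perturbation by a large factor. This can be repeated on $j$ scales at a cost $e^{-Cj/a^2}$ in probability. For large $p$, any approximate solution of the resolvent equation must therefore have an unbounded gradient, and so cannot be a cylinder function.

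Section 2 states the results. Section 3 contains estimates on the fields, and Section 4 the proofs. The appendix collects kernel bounds and quoted inequalities. Constants $c,C>0$ may change from line to line.

## 2. Framework and results

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We write $|x|$ for the distance to the origin, $B(x,r)$ for discs, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $\|\cdot\|_q$ for the norm of $L^q(\mathbb T^2)$. Fix $0<\gamma\le1$ and $\delta>0$, and put
$$A=(1-\Delta)^{-1},\quad G=A^\gamma,\quad\Lambda=A^{\gamma-1},\quad\sigma=2(1-\gamma),\quad E=H^{-\delta},\quad\mathcal H=H^\gamma.$$
Let $\mu_0=N(0,A)$ on $E$. We consider two probability measures $\mu\propto e^{-V}\mu_0$.

- For $0<a^2<8\pi$, let $M=M_z={:}\exp(az){:}$ be the Gaussian multiplicative chaos. Then $V=M(1)$ defines $\mu^{(a)}_{\exp}$, and $DV=aM$.
- For $0<a^2<4\pi$, $V={:}\cos(az){:}(1)$ defines $\mu^{(a)}_{\cos}$, and $DV=-a\,{:}\sin(az){:}$.

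Let $\mathfrak FC_b^\infty$ be the space of $C_b^\infty$ functions of finitely many Fourier coefficients, and let $D$ be the $L^2$-gradient. The pre-Dirichlet operator is $\mathcal L=\frac12L$, where
$$LF=\operatorname{Tr}(GD^2F)-\langle z,\Lambda DF\rangle-\langle DV,GDF\rangle,\qquad F\in\mathfrak FC_b^\infty.$$
Gaussian integration by parts gives $-\int F_1LF_2\,d\mu=\int\langle GDF_1,DF_2\rangle d\mu$; see [AKMR, HKK]. By Section 3, $LF\in L^p(\mu)$ for all $p<\infty$. The generator on $L^p(\mu)$ of the Markov semigroup of the closed form therefore extends $\mathcal L$.

The operator is *$L^p$-unique* if no other generator of a $C_0$-semigroup extends it. This holds if and only if $(\lambda-L)\mathfrak FC_b^\infty$ is dense in $L^p(\mu)$ for one, equivalently every, $\lambda>0$ [E, Chapter 1]. The property passes to smaller $p$. For $p=2$ it means essential self-adjointness. Put
$$\kappa=\frac{(8\pi-a^2)^2}{16\pi a^2}.$$

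**Theorem 2.1.** *Let $0<\gamma\le1$ and $1\le p<\infty$. The operator $(\mathcal L,\mathfrak FC_b^\infty)$ is $L^p(\mu)$-unique in each of the following cases:*

1. *$\mu=\mu^{(a)}_{\cos}$ and $a^2<4\pi$;*
2. *$\mu=\mu^{(a)}_{\exp}$, $a^2<8\pi$ and $(1-\gamma)p<\kappa$;*
3. *$\mu=\mu^{(a)}_{\exp}$, $a^2<8\pi$ and $p\le2$.*

**Theorem 2.2.** *Let $0<\gamma<1$. There are $a_\gamma,C_\gamma>0$ such that $(\mathcal L,\mathfrak FC_b^\infty)$ is not $L^p(\mu^{(a)}_{\exp})$-unique whenever $0<|a|\le a_\gamma$ and $C_\gamma/a^2\le p<\infty$.*

**Corollary 2.3.** *For $0<\gamma<1$ and $0<|a|\le a_\gamma$, the supremum $p_c$ of the exponents of uniqueness for the exponential model satisfies*
$$\frac1{1-\gamma}\Big(\frac{4\pi}{a^2}-1\Big)\le p_c\le\frac{C_\gamma}{a^2}.$$

**Remark 2.4.** Theorem 2.1 contains (1.2). Indeed, if (1.2) allows some $p>2$, then $x=4\pi/a^2>3$, and $\kappa=x-1+\frac1{4x}>\frac12(1+x)$.

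By symmetry we assume $a>0$ from now on.

## 3. Preliminaries

The frequencies $N\ge2$ and $\ell\ge1$ are dyadic. Let $\Pi_N$ be the projection onto the span $E_N$ of the modes with $1+|k|^2<N^2$. The labels (Q1)–(Q4) refer to the appendix.

### 3.1. The Wick trigonometric mappings

Let $\Psi={:}e^{iaz}{:}$ and $\Psi_N={:}e^{ia\Pi_Nz}{:}=\mathbb E^{\mu_0}[\Psi\mid\Pi_Nz]$. The next bound is well known. The martingale proof follows [LRV].

**Lemma 3.1.** *If $a^2/4\pi<\alpha<1$, then $\sup_N\int\exp(c\|\Psi_N\|_{\mathcal C^{-\alpha}}^2)d\mu_0<\infty$. Moreover, $\Psi_N\to\Psi$ in $L^q(\mu_0;H^{-1})$ for all $q<\infty$.*

*Proof.* Realize $z$ as the limit, as $s\downarrow0$, of a Gaussian martingale $z_s$ with covariance $\int_s^\infty e^{-u(1-\Delta)}du$. Let $f$ be a Littlewood–Paley kernel at frequency $\ell$. The quadratic variation of ${:}e^{iaz_s}{:}(f)$ is at most
$$C\int_0^\infty(1+s^{-a^2/4\pi})\langle|f|,e^{-s(1-\Delta)}|f|\rangle ds\le C\ell^{a^2/2\pi}.$$
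Hence $\|\Psi(f)\|_{L^q(\mu_0)}\le C\sqrt q\,\ell^{a^2/4\pi}$. Besov embedding bounds the $L^q$ norm of $\|\Psi\|_{\mathcal C^{-\alpha}}$ by $C\sqrt q$. Now apply Jensen's inequality and martingale convergence. ∎

### 3.2. Finite dimensional approximation of the Wick exponential

Let $\mu=\mu_{\exp}^{(a)}$ and $m_\ell=\sup_xM(B(x,1/\ell))$. For $q_a=\frac12+4\pi/a^2$, the scaling exponent in (Q1) equals $2+\kappa$. Since $m_\ell\le V$ and $V^re^{-V}$ is bounded, covering the torus by discs gives
$$\int m_\ell^r\,d\mu\le C_r\ell^{-\kappa},\qquad r\ge q_a.\tag{3.1}$$
If $h$ has frequencies at most $2\ell$, writing it as a convolution with a reproducing kernel gives
$$M(h^2)\le Cm_\ell\,\ell^2\|h\|_2^2.\tag{3.2}$$
For general $h$ we apply the triangle inequality in $L^2(M)$ to the dyadic blocks. In particular $\|M\|_{H^{-1}}^2\le CV\sum_\ell m_\ell$ has all moments under $\mu$.

We use a Polchinski-type decomposition (see [BBD]). Put
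$$\pi_N=(1-N^{-2}A^{-1})_+,\qquad C_N=(1-\pi_N)A=\min(A,N^{-2}).$$
Let $(\phi_N)$ be centred Gaussian with independent increments and covariances $\pi_NA$, and let $\phi=\lim\phi_N$. Then $\phi_N\in E_N$ has pointwise variance $\frac1{2\pi}\log N+O(1)$. The kernel of $C_N$ is at most $\frac1{2\pi}\log_+\frac1{N|x|}+C$, because it differs boundedly from that of $(A^{-1}+N^2)^{-1}$.

Tilt the joint law by $e^{-V(\phi)}$ and call the result $\mathbb P$. Write $\mathbb E_N,\mathbb P_N,\operatorname{Var}_N$ for conditioning on the process up to $N$. The process remains Markov. Given $\phi_N$, the remainder $\zeta=\phi-\phi_N$ has law proportional to $e^{-V(\phi_N+\zeta)}N(0,C_N)(d\zeta)$.

Denote the total mass of this last measure by $e^{-U_N(\phi_N)}$. The function $U_N$ is smooth on $E_N$, and convex by (Q2). With $W_N=D^2U_N$, differentiation gives, for $h\in E_N$ and $N'>N$,
$$\partial_hU_N=a\mathbb E_NM(h)=-N^2\mathbb E_N\langle\zeta,h\rangle,\qquad0\le W_N(h,h)\le a^2\mathbb E_NM(h^2),\tag{3.3}$$
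$$W_N(h,h)=\mathbb E_NW_{N'}(h,h)-\operatorname{Var}_N\big(a\mathbb E_{N'}M(h)\big).\tag{3.4}$$

**Proposition 3.2.** *Let $N$ be large and $j=\log N$. There is an event $\mathcal G_N\in\sigma(\phi_N)$ with $\mathbb P(\mathcal G_N^c)\le CN^{-10}$ on which*
$$\mathbb E_NV^r\le C_rj^r,\qquad\mathbb E_Ne^{cm_N}\le e^{C\sqrt j},\qquad\mathbb E_Nm_\ell\le j^C(N/\ell)^c\quad(\ell\ge N).$$

*Proof.* The density of $\mathbb P$ with respect to the Gaussian law is bounded, and $\mathbb Ee^{V/2}<\infty$. We may therefore assume that
$$\mathbb E_Ne^{V/2}\le N^{10},\qquad\|\phi_N\|_\infty\le Cj,\qquad\|\nabla\phi_N\|_\infty\le CNj.$$
This gives the first bound.

Partition the torus into squares $I$ of side comparable to $1/N$. For each $I$ choose $h\in E_N$ with $h\ge\mathbf1_I$ and $\|h\|_2\le C/N$. By (3.3) and Jensen's inequality, $\mathbb E_NM(I)$ has uniformly Gaussian tails. We may thus assume $\max_I\mathbb E_NM(I)\le C\sqrt j$.

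By Prékopa's theorem, $s\mapsto\log\mathbb E_N\exp((1-e^s)M(I))$ is concave. Comparing with its tangent at $0$ gives $\mathbb E_Ne^{M(I)/2}\le2^{\mathbb E_NM(I)}$. The second bound follows from
$$\mathbb E_Ne^{\max_IM(I)/2}\le1+\sum_I\big(2^{\mathbb E_NM(I)}-1\big)\le1+2^{C\sqrt j}\,\mathbb E_NV.$$

For the third bound put $\bar\zeta=\mathbb E_N\zeta$ and $\bar\phi=\phi_N+\bar\zeta$. Translation invariance of $N(0,C_N)$ gives
$$\langle\nabla\bar\zeta,\psi\rangle=-a\operatorname{Cov}_N\big(\langle\zeta,\psi\rangle,M(\nabla\phi_N)\big).$$
By (Q2), $\operatorname{Var}_N\langle\zeta,\psi\rangle\le\langle C_N\psi,\psi\rangle$. Hence $\|C_N^{-1/2}\nabla\bar\zeta\|_2\le CNj^2$, and so $\|\nabla\bar\zeta\|_{H^{1/2}}\le CN^{1/2}j^2$. By Sobolev embedding, $\bar\phi$ has bounded oscillation on discs of radius $N^{-1}j^{-4}$. Using (3.3) for its mean, we also get $\|\bar\phi\|_\infty\le CN$.

Let $r=N^{-1}j^{-6}$. For $x$ in a grid of mesh comparable to $r$, place $\lceil j^2\rceil$ disjoint discs $B_i$ of radius $r$ inside $B(x,N^{-1}j^{-4})$. Let $B_i'$ be the concentric discs of half the radius, and let $h_i$ be the $(1-\Delta)$-harmonic extension of $\phi$ into $B_i$. The Markov property of $\mu_0$ gives
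$$M(B_i')\ge c\,r^{2+a^2/4\pi}\,Y_i\exp\big(a\min_{B_i'}h_i\big).$$
Here $Y_i$ is the normalized chaos mass of the Dirichlet field in $B_i$. Under $\mu_0$ the $Y_i$ are independent, and $\mathbb E^{\mu_0}Y_i^{-1}\le C_0$ by (Q1).

It follows that $\mathbb E\log_-(2C_0\max_iY_i)\le C2^{-j^2}$. We may therefore assume $\mathbb E_N\log\max_iY_i\ge-C$ at every grid point. Hargé's inequality (Q2) and the Gaussian maximal inequality give
$$\mathbb E_N\max_i\sup_{B_i'}|h_i-\mathbb E_Nh_i|\le C\log j.$$
Also $\mathbb E_Nh_i\ge\bar\phi(x)-C$ by the preceding paragraph. Jensen's inequality now yields, at grid points,
$$e^{a\bar\phi(x)}\le j^CN^{2+a^2/4\pi}\,\mathbb E_NM(B(x,1/N)).$$

Finally, apply Hargé's inequality to the convex functional $M(B(x,1/\ell))^{q_a}$. By (Q1) and the last estimate, for every $x$,
$$\mathbb E_NM(B(x,1/\ell))^{q_a}\le j^C(N/\ell)^{2+\kappa}\big(\mathbb E_NM(B(x,3/N))\big)^{q_a}.$$
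Summing over a cover of the torus gives $\mathbb E_Nm_\ell^{q_a}\le j^C(N/\ell)^\kappa$. ∎

### 3.3. A free field conditioned near the origin

Here $0<\gamma<1$, and constants depend only on $\gamma$. Put
$$S_t=e^{-t\Lambda},\qquad k_t=S_t\delta_0,\qquad d=d(t,x)=|x|+t^{1/\sigma}.$$

**Proposition 3.3.** *There are $E$-valued random variables $\eta$ and $\eta^{(l)}$, $l\ge1$, with the following properties.*

1. *Almost surely, $|S_t\eta(x)|\le C+C\log(d/t^{1/\sigma})$ for all $x$ and $0<t\le2$.*
2. *The law of $\eta^{(l)}$ is at most $4^{l+1}\mu_0$, and $\mathbb E\|\eta-\eta^{(l)}\|_{\mathcal H}\le C2^{-l\sigma/2}$.*
3. *For small $a$, almost surely and for all large dyadic $l$,*
$$\mathcal V_l:=\int(|x|+2^{-l})^{-2-a^2/4\pi}M_{\eta^{(l)}}(dx)\le Cl.$$

*Proof.* Let $\mathbb A_0=\{|x|>1/2\}$ and $\mathbb A_i=\{2^{-i-1}<|x|\le2^{-i}\}$ for $i\ge1$. Let $\mathbb A_i^+$ be the union of $\mathbb A_i$ and its neighbours. For a white noise $W$, the fields $\eta_i=A^{1/2}(\mathbf1_{\mathbb A_i}W)$ are independent, and their sum has law $\mu_0$.

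We claim that, with probability at least $1/2$, we have $|\eta_i(0)|\le C$ and, for all $x$ and $t\le2$,
$$\big|S_t\eta_i(x)-\eta_i(0)\mathbf1_{\{d\le2^{-i}\}}\big|\le C\min\Big(2^id,\frac1{2^id}\Big)^{\sigma/2}+C\mathbf1_{\mathbb A_i^+}(x)\log\frac d{t^{1/\sigma}}.\tag{3.5}$$

Suppose first that $x\notin\mathbb A_i^+$ or $t^{1/\sigma}\ge2^{-i}$. The left side is then the pairing of $\mathbf1_{\mathbb A_i}W$ with a function that is smooth near $\mathbb A_i$. By Lemma A.1, its derivatives of order $m\le2$ are bounded by $2^{i(1+m)}$ times the first term on the right. This suffices, because the noise rescaled to unit size has bounded second moment in $H^{-2}$.

On the remaining sets $\{x\in\mathbb A_i^+,\ t^{1/\sigma}\asymp2^{-i-m}\}$, $m\ge0$, the variance is at most $C(1+m)$. The canonical distance is at most $C(2^{i+m}|x-x'|+|t-t'|/t)$. By Dudley's bound and Gaussian concentration, the supremum is at most $C(1+m)$ outside probability $2^{-m-3}$. This proves the claim.

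By symmetry, the claimed event together with $\eta_i(0)\ge0$ has probability at least $1/4$. Let $\eta_i'$ have the corresponding conditioned law. For $w$ supported in $\mathbb A_i$ we have $\|A^{1/2}w\|_{\mathcal H}\le C2^{-i\sigma/2}\|w\|_2$. Thus (Q3) provides independent pairs $(\eta_i,\eta_i')$ with $\mathbb E\|\eta_i-\eta_i'\|_{\mathcal H}\le C2^{-i\sigma/2}$.

Define $\zeta_i=\epsilon_i\eta_i'$, where $\epsilon_i=-1$ if $\sum_{h<i}\zeta_h(0)>0$ and $\epsilon_i=1$ otherwise. The partial sums of $\zeta_i(0)$ are then bounded. Put
$$\eta=\sum_i\zeta_i,\qquad\eta^{(l)}=\sum_{i\le l}\zeta_i+\sum_{i>l}\epsilon_i\eta_i.$$
Summing (3.5) gives (1). Item (2) holds because the signs are predictable for the filtration $(\mathcal F_i)$ of the pairs.

For (3), define $\mathcal V_l'$ like $\mathcal V_l$, using the chaos of $\sum_{i\le l}\zeta_i$. All Wick orderings refer to the unconditioned laws. On $\mathbb A_i$, $i<l$, the sum of the $\zeta_h$ with $|h-i|\ge2$ is bounded by (3.5). Its unconditioned variance is $\frac1{2\pi}\log2^i+O(1)$.

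So $\mathbb A_i$ contributes at most $CU_i$ to $\mathcal V_l'$, where $4^{-i}U_i$ is the mass of $\mathbb A_i$ for the chaos of $\zeta_{i-1}+\zeta_i+\zeta_{i+1}$. The variable $U_i$ is $\mathcal F_{i+1}$-measurable, and $\mathbb E[U_i^2\mid\mathcal F_{i-2}]\le C$ by (Q1). In the same way, the contribution of $\{|x|\le2^{-l}\}$ has bounded expectation. Chebyshev's and Markov's inequalities give $\mathbb P(\mathcal V_l'>Cl)\le C/l$.

Given $\mathcal F_l$, the tail of $\eta^{(l)}$ is centred Gaussian, with variance at most $C(2^l|x|)^{-2}$ for $|x|\ge2^{-l}$. Hence $\mathbb E|\mathcal V_l-\mathcal V_l'|\le C$. Apply the Borel–Cantelli lemma along dyadic $l$. ∎

## 4. Proof of main results

### 4.1. Proof of Theorem 2.1 (1) and (2)

As in [LR, DT], we reduce the problem to gradient bounds for finite dimensional approximations. It suffices to treat $p\ge2$, since smaller $p$ in item (2) are covered by item (3).

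In the exponential case take $\phi_N,\pi_N,U_N$ from Section 3.2. In the trigonometric case take $\phi\sim\mu$, $\phi_N=\Pi_N\phi$, $\pi_N=\Pi_N$ and $U_N=\operatorname{Re}\Psi_N(1)$. Let $P_t^N$ be the diffusion semigroup on $E_N$ generated by
$$L_N=\operatorname{Tr}(G\pi_ND^2)-\langle\Lambda z+G\pi_NDU_N,D\rangle.$$
Its reversible measure is $\nu_N\propto e^{-U_N}N(0,\pi_NA)$. In the exponential case this is the law of $\phi_N$.

Let $w\in L^{p'}(\mu)$ annihilate $(1-L)\mathfrak FC_b^\infty$. Fix $f\in\mathfrak FC_b^\infty$ and $T>0$. For large $N$ put
$$Z_N(t)=G\pi_NDP_t^Nf,\qquad R_N(t)=\langle DV(\phi)-DU_N(\phi_N),Z_N(t)(\phi_N)\rangle.$$
Given $\phi$, the variable $\phi_N$ has law $N(\pi_N\phi,\pi_N(1-\pi_N)A)$. For $F\in C_c^\infty(E_N)$, the function $u=\mathbb E[F(\phi_N)\mid\phi]$ therefore belongs to $\mathfrak FC_b^\infty$. Gaussian integration by parts gives
$$Lu=\mathbb E\big[L_NF(\phi_N)-\langle DV-DU_N,G\pi_NDF(\phi_N)\rangle\bigm|\phi\big].$$
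Apply this to cut-offs of $P_t^Nf$. The cut-offs can be removed, since $P_t^Nf$ and its gradient are bounded and the drift has all moments. Integrating in $t$ against $e^{-t}$, we obtain
$$|\mathbb E[wf(\phi_N)]|\le e^{-T}\|w\|_{L^1(\mu)}\sup|f|+\int_0^T|\mathbb E[wR_N(t)]|\,dt.\tag{4.1}$$
Thus $w=0$ follows if, for each $f$ and $T$, the last integral tends to zero along a subsequence.

Let $X$ be the stationary $L_N$-diffusion and $W_N=D^2U_N$. Differentiating the flow gives $Z_N(t)(X_{T-t})=\mathbb E[Y_t\mid X_{T-t}]$, where
$$\dot Y=-\Lambda Y-G\pi_NW_N(X_{T-t})Y,\qquad Y_0=G\pi_NDf(X_T).$$
This equation has the energy estimate
$$\tfrac12\tfrac d{dt}\langle(G\pi_N)^{-1}Y,Y\rangle\le-\|Y\|_{H^1}^2-W_N(Y,Y).\tag{4.2}$$
Suppose that
$$\|W_Nh\|_{H^{-1}}\le\epsilon\|h\|_{H^1}+K_\epsilon\|h\|_{\mathcal H}.\tag{4.3}$$
For $r<\infty$ and $\epsilon=\epsilon(r)$ small, maximal regularity (Q4) lets us absorb the first term and gives
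$$\int_0^T\|Z_N(t)\|^r_{L^r(\nu_N;H^1)}dt\le C+C\,\mathbb E\int_0^TK_\epsilon(X_{T-t})^r\|Y_t\|_{\mathcal H}^r\,dt.\tag{4.4}$$
By Lemma 3.1, or by martingale convergence, $\|\Pi_NDV-DU_N\|_{H^{-1}}\to0$ in every $L^q$. It therefore suffices to bound (4.4) uniformly in $N$ for some $r>p$. In the trigonometric case we also use that $e^{\pm U_N}$ and $e^{\pm V}$ are bounded in every $L^q(\mu_0)$.

*Item (1).* Here $W_N$ is the compression of $-a^2\operatorname{Re}\Psi_N$. Besov duality and interpolation give
$$|\langle\Psi_N,g\rangle|\le C\|\Psi_N\|_{\mathcal C^{-\alpha}}\|g\|_1^{1-\alpha}\|g\|_{W^{1,1}}^\alpha.$$
Applied to products, this gives (4.3) with $K_\epsilon=C_\epsilon\|\Psi_N\|_{\mathcal C^{-\alpha}}^{1/(1-\alpha)}$. It also bounds the right side of (4.2) by $C\|\Psi_N\|_{\mathcal C^{-\alpha}}^{2/(2-\alpha)}\|Y\|_2^2$. Since $2/(2-\alpha)<2$, Gronwall's and Jensen's inequalities, stationarity and Lemma 3.1 bound all moments of $\sup_t\|Y_t\|_{\mathcal H}$. So (4.4) is bounded for every $r$.

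*Item (2).* Now $W_N\ge0$, so $\|Y_t\|_{\mathcal H}\le C$. This settles $\gamma=1$. For $\gamma<1$ and dyadic $n$, (3.2) and (3.3) give
$$W_N(h,h)\le\omega_n\big(\|h\|_{H^1}^2+n^\sigma\|h\|_{\mathcal H}^2\big),\qquad\omega_n=C\sum_\ell\min(1,\ell/n)^\sigma\,\mathbb E_Nm_\ell.$$
By (3.1), $\mathbb E\omega_n^q\le C_qn^{-\kappa}$ for all large $q$. Positivity of $W_N$ gives $\|W_Nh\|_{H^{-1}}^2\le2\omega_1W_N(h,h)$.

Let $n_*$ be the first $n$ with $2\omega_1\omega_n\le\epsilon^2$. Then (4.3) holds with $K_\epsilon=n_*^{1-\gamma}$. By Hölder's inequality, $\mathbb P(n_*>n)\le Cn^{-\kappa'}$ for every $\kappa'<\kappa$. So (4.4) is bounded whenever $(1-\gamma)r<\kappa$. ∎

### 4.2. Proof of Theorem 2.1 (3)

Let $p=2$, $j=\log N$ and $Z=Z_N(t)(\phi_N)$. By (4.2), Jensen's inequality and $Z\in E_N$,
$$\mathbb E\int_0^T\big(\|Z\|_{H^1}^2+W_N(Z,Z)\big)dt\le C,\qquad\|Z\|_\infty^2\le C\min\big(N^2,\,j\|Z\|_{H^1}^2\big).\tag{4.5}$$
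By (3.2), $a^2M(h^2)\le K_N\langle C_N^{-1}h,h\rangle$ with $K_N=C\sum_{\ell\ge N}m_\ell$.

For $N'>N$ put $\bar K=\mathbb E_{N'}K_N$. The increment $\phi_{N'}-\phi_N$ is conditionally a Gaussian with covariance $\Sigma\le C_N$, tilted by $e^{-U_{N'}}$. Moreover $W_{N'}\le\bar K\Sigma^{-1}$. The Brascamp–Lieb inequality (Q2) and (3.4) give
$$\operatorname{Var}_N\big(a\mathbb E_{N'}M(Z)\big)\le\mathbb E_N\frac{\bar K\,W_{N'}(Z,Z)}{1+\bar K},\qquad\mathbb E_N\frac{W_{N'}(Z,Z)}{1+\bar K}\le W_N(Z,Z).\tag{4.6}$$

Choose $N'\asymp Nj^{C_1}$ with $C_1$ large. We have $K_N\le Cm_N\log j+K_{N'}$. On $\mathcal G_N$, Proposition 3.2 therefore gives
$$\mathbb E_N[(1+V)K_{N'}]\le j^{-8},\qquad\mathbb P_N(\bar K>j^{3/4})\le Cj^{-8}.$$
Split $R_N=R'+R''$, where
$$R'=a(\mathbb E_{N'}M-\mathbb E_NM)(Z),\qquad R''=a(M-\mathbb E_{N'}M)(Z).$$
Use (4.6) on $\{\bar K\le j^{3/4}\}$, and (3.3) with (4.5) on its complement. On $\mathcal G_N$ this yields
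$$\mathbb E_N(R')^2\le\mathbb E_NW_{N'}(Z,Z)\le Cj^{3/4}W_N(Z,Z)+C\|Z\|_{H^1}^2.$$
Next apply the first inequality of (4.6) to a pair $(N',N'')$ and let $N''\to\infty$. On $\mathcal G_N$ we get
$$\mathbb E_N(R'')^2\le a^2\|Z\|_\infty^2\,\mathbb E_N[K_{N'}V]\le Cj^{-7}\|Z\|_{H^1}^2.$$
The event $\mathcal G_N^c$ contributes $O(N^{-3})$ to both second moments. Since $R'$ is a martingale increment,
$$\int_0^T|\mathbb E[wR_N(t)]|\,dt\le Cj^{3/8}\,\|\mathbb E_{N'}w-\mathbb E_Nw\|_{L^2(\mathbb P)}+o(1).$$

Take the sequence $N_{k+1}=N_k'$. Then $\log N_k\le Ck\log k$, so $\sum_k(\log N_k)^{-3/4}=\infty$. The squared norms of the martingale increments of $w$ are summable. Hence the right side tends to zero along a subsequence, and (4.1) gives $w=0$. ∎

### 4.3. Proof of Theorem 2.2

We fix a large integer $n=n(\gamma)$ and put $b=8^{4n\sigma}$. Then we take $a$ small depending on $n$, and finally $t_0>0$ small depending on $a$. Constants $c,C$ depend only on $\gamma$. Constants $C_n$ may also depend on $n$, and $C_*$ also on $a$ and $t_0$. We use the norms
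$$\|y\|_*=\langle Gy,y\rangle^{1/2},\qquad\|y\|_{(t)}=\|y\|_1+t^{1/2}\|y\|_*.$$
Since $G$ has a positive kernel, $|y|\le y'$ implies $\|y\|_*\le\|y'\|_*$. Also $\|S_{t/2}y\|_{(t)}\le C\|y\|_1$.

#### A smooth dynamics

For $\varepsilon>0$ let $M^\varepsilon(z)={:}\exp(aS_\varepsilon z){:}$ and $V_\varepsilon=\int M^\varepsilon dx$. Define $\mu_\varepsilon$ and $L_\varepsilon$ using $V_\varepsilon$. For small $a$, $M^\varepsilon(h)\to M(h)$ in $L^2(\mu_0)$ for smooth $h$. The $L_\varepsilon$-diffusion solves
$$dX=-\big(\Lambda X+aGS_\varepsilon M^\varepsilon(X)\big)dt+\sqrt{2G}\,dW.$$
Let $O$ solve the linear equation with the same data and noise. Put $\rho_t=a^2M^\varepsilon(X_t)$ and $\bar\rho_t=a^2M^\varepsilon(O_t)$. Then
$$\rho_t=\bar\rho_t\exp\Big(-\int_0^tGS_{t-\tau+2\varepsilon}\rho_\tau\,d\tau\Big)\le\bar\rho_t.\tag{4.7}$$
The nonlinear drift is locally Lipschitz, and (4.7) excludes explosion. Let $P_t$ be the semigroup and $(\mathcal F_t)$ the filtration. The measure $\mu_\varepsilon$ is invariant.

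Since $V_\varepsilon$ is convex, the following dimension-free inequalities hold [BGL, Chapters 4–5], [BBG, Section 3]. They pass to $P_t$ from the Galerkin potentials $V_\varepsilon\circ\Pi_N$:
$$|\partial_{Gy}P_tF|\le t^{-1/2}(P_tF^2)^{1/2}\|y\|_*,\qquad(P_tF(z))^2\le P_tF^2(z')\,e^{\|z-z'\|_{\mathcal H}^2/2t}.\tag{4.8}$$
For a deterministic starting point and $t\ge3s$,
$$\operatorname{Var}P_{t-s}F(X_s)\le\frac st\operatorname{Var}F(X_t),\qquad\|P_{t-s}F(X_s)\|_{L^2}\le\|F(X_t)\|_{L^{4/3}}.\tag{4.9}$$
Apply the last inequality to $|F|^{3/2}$ and use Hölder's inequality twice. For any random variable $Y$ we get
$$\big\|\mathbb E[\,|YF(X_t)|\mid\mathcal F_s]\big\|_{L^2}\le\|Y\|_{L^6}\|F(X_t)\|_{L^2}.\tag{4.10}$$

A perturbation $Gy$ of $X_s$ evolves into $Gy_t$, where $y_t=J_{s,t}y$ solves
$$\dot y=-\Lambda y-S_\varepsilon(\rho\,GS_\varepsilon y).$$
The norm $\|y_t\|_*$ is non-increasing, and
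$$\|y_t\|_1\le\|y_s\|_1+\int_s^t\|\rho_\tau\|_*\|y_\tau\|_*\,d\tau,\qquad\|y_t\|_*\le\frac C{\sqrt{t-s}}\sup_{[s,t]}\|y_\tau\|_1.\tag{4.11}$$
The first bound follows from $\int\rho|v|\le\|\rho\|_*\|\,|v|\,\|_{\mathcal H}\le\|\rho\|_*\|v\|_{\mathcal H}$. The second is Nash's argument: splitting the Fourier series gives $\|y\|_*^4\le C\|y\|_1^2\langle\Lambda y,Gy\rangle$, while $\frac d{dt}\|y\|_*^2\le-2\langle\Lambda y,Gy\rangle$.

#### The initial configuration

For $j\ge1$ and $1\le i\le n$ define
$$t_j=b^{-50j}t_0,\qquad T_j=b^{10}t_j,\qquad r_{ji}=8^{-i}t_j^{1/\sigma},\qquad N_{ji}=\lceil8^{3n-i}t_j^{-1/\sigma}\rceil,$$
$$\alpha_{ji}=(1+N_{ji}^2)^{\sigma/2},\qquad\tau_{ji}=\frac1{n\alpha_{ji}},\qquad e^{\beta_i}=b^{50}n^{5/8}8^{(3n-2i)\sigma}.$$
Then
$$\beta_i\asymp n,\quad e^{\beta_i}\le b^{51},\quad\tau_{ji}\ge t_j/b,\quad N_{ji}r_{ji}\ge8^n,\quad b^{-50}e^{\beta_i}\asymp n^{-3/8}r_{ji}^\sigma/\tau_{ji}.\tag{4.12}$$
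Let $0\le\chi\le1$ be smooth, supported in $\{1\le|x|\le4\}$ and equal to $1$ on $\{2\le|x|\le3\}$. Define $\xi\in\mathcal H$ by
$$a\xi=\Big(4\pi+\frac{a^2}2\Big)A\delta_0+\log\frac{b^{-50}}{a^2}+\sum_{j,i}\beta_i\,\chi(x/r_{ji})\cos(N_{ji}x_1).$$
The packets have disjoint supports. Within a stage $j$, the outer packets die first.

We start $X$ at $z_*=\xi+\eta$, where $\eta$ is any fixed field satisfying Proposition 3.3 (1). Let $\rho^{ji}$ be the restriction of $\rho$ to
$$\{(t,x):\ t+\varepsilon\le1/\alpha_{ji},\ r_{ji}\le|x|\le4r_{ji}\}.$$
Put $\rho^j=\sum_i\rho^{ji}$ and $\rho^0=\rho-\sum_{j\ge1}\rho^j$, and use the same notation for $\bar\rho$. Write $[\![y]\!]=(\mathbb E\|y\|_*^{1000})^{1/1000}$.

**Lemma 4.1.** *We have*
$$[\![\bar\rho_t^0]\!]\le Cb^{-24}(t\wedge1)^{-1/2},\qquad[\![\bar\rho_t^{ji}]\!]\le Cn^{-5/8}r_{ji}^{\sigma/2}\tau_{ji}^{-7/8}t^{-1/8}e^{-ct/\tau_{ji}}.$$
*If $\varepsilon\le\tau_{j1}$, then $\bar Q=\iint\bar\rho^j_t(x)|x|^{-\sigma}dx\,dt$ satisfies $\mathbb E\bar Q\ge cn^{1/8}$ and $\operatorname{Var}\bar Q\le C$.*

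*Proof.* Write $\bar\rho_t=v_t\tilde M_t$, where $v_t=\mathbb E\bar\rho_t$. Here $\tilde M_t$ is the Wick exponential of a Gaussian field with covariance
$$\int_{2\varepsilon}^{2t+2\varepsilon}Gk_\tau(x)\,d\tau\le C\log\big(1+(t\wedge1)|x|^{-\sigma}\big).$$
Let $h\ge0$ be supported in a disc of radius $r\ge(t\wedge1)^{1/\sigma}$. For small $a$,
$$[\![h\tilde M_t]\!]\le Cr^\gamma\|h\|_2,\qquad\operatorname{Var}\langle h,\tilde M_t\rangle\le Ct\|h\|_*^2.\tag{4.13}$$
For the first bound, Nelson's hypercontractivity reduces the claim to the second moment with $a^2$ replaced by $999a^2$, and Schur's test applies. The second uses $(1+u)^{Ca^2}-1\le u$.

Put $t'=t+\varepsilon$ and $d=d(t',x)$. For $t'\le1$, Lemmas A.1 and A.2 and Proposition 3.3 (1) give
$$\begin{aligned}\log v_t(x)={}&\log a^2+e^{-t'}\log(b^{-50}/a^2)-2\log d\\&+\sum_{j,i}\beta_ie^{-\alpha_{ji}t'}\chi(x/r_{ji})\cos(N_{ji}x_1)+O\big(1+a\log(d/t'^{1/\sigma})\big).\end{aligned}$$
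The errors from Lemma A.2 sum to $O(n^28^{-n})$, because $\alpha_{ji}$ is lacunary in $j$. We may assume $a^2\le b^{-50}$ and $b^{Ca}\le2$. The first two terms then sum to at most $\log b^{-50}$, and to at least $\log b^{-50}-1$ when $t'\le t_0$. For $t'\ge1$ we have $v_t\le Cb^{-50}$.

On the support of $\bar\rho^0$ the packet term is at most $\beta_i/2$. So there $v_t\le Cb^{-24}d^{-2}(d/t'^{1/\sigma})^{Ca}$ for $t'\le1$. Summing (4.13) over dyadic annuli proves the first assertion.

For the packets, recall that the mean of $e^{\beta\cos}$ is comparable to $\beta^{-1/2}e^\beta$. Thus the restriction of $v_t$ to the support of $\bar\rho^{ji}_t$ has $L^2$ norm at most
$$Cr_{ji}^{-1}b^{-50}e^{\beta_i}n^{-1/4}e^{-ct/\tau_{ji}}(t_j/t)^{Ca}.$$
Now (4.12) and (4.13) give the second assertion.

Integrating over $\tau_{ji}\le t\le2\tau_{ji}$ and $2r_{ji}\le|x|\le3r_{ji}$ gives
$$\mathbb E\bar Q\ge c\sum_i\tau_{ji}r_{ji}^{-\sigma}b^{-50}e^{\beta_i}n^{-1/2}\ge cn^{1/8}.$$
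By (4.13) and Minkowski's inequality, $(\operatorname{Var}\bar Q)^{1/2}\le C\sum_i(\alpha_{ji}r_{ji}^\sigma)^{-1/2}\le C$. ∎

#### Amplification

The next proposition is the heart of the proof.

**Proposition 4.2.** *Let $s=T_{j+1}$, $t=T_j$ and $\varepsilon\le\tau_{j1}$. Then*
$$J_{s,t}y=S_{t-s}y-\theta(y)k_t+\mathcal Ry,$$
*where $\theta$ is an $\mathcal F_{t_j}$-measurable linear functional and*
$$\Big\|\sup_{\|y\|_{(s)}\le1}|\theta(y)|\Big\|_{L^6}\le Cb^2,\qquad\Big\|\sup_{\|y\|_{(s)}\le1}\|\mathcal Ry\|_{(t)}\Big\|_{L^6}\le Cb^{-3},\qquad\mathbb E\theta(k_s)\ge c\log n-C.$$
*The supremum of $\|J_{s,\tau}y\|_1$ over $\|y\|_{(s)}\le1$ and $\tau\in[s,t]$ also has $L^6$ norm at most $Cb^2$.*

*Proof.* Put $\rho'=\rho-\rho^j$ and $s'=b^{-4}t_j$. Note that $s=b^{-40}t_j$ and that $\rho^j_\tau=0$ for $\tau\ge t_j$. Lemma 4.1 gives
$$\int_0^\infty[\![\bar\rho^j]\!]\le Ct_j^{1/2},\qquad[\![\bar\rho_\tau^j]\!]\le Cb^{7/8}(\tau/t_j)^{3/8}\tau^{-1/2}.$$
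Summing these bounds over the other stages and adding $\bar\rho^0$, we get
$$\int_0^{t_j}[\![\bar\rho']\!]\le Cb^{-17}t_j^{1/2},\qquad[\![\bar\rho_\tau']\!]\le C\tau^{-1/2}\big(b^{-24}+b^{-17}(\tau/t_j)^{3/8}\big)\quad(s\le\tau\le t).\tag{4.14}$$

*Step 1: a priori bounds.* Let $\|y\|_{(s)}\le1$ and $I=\int_s^{s'}\|\bar\rho_\tau\|_*\tau^{-1/2}d\tau$. Then $\|I\|_{L^{1000}}\le Cb^{-5/8}$.

By (4.11) and Gronwall's lemma, $\sup_{[s,s']}\|y_\tau\|_1\le e^{CI}$. Using only $\|y_\tau\|_*\le s^{-1/2}$, the same supremum is at most $1+b^{18}I$. We use the first bound if $I\le1$ and the second otherwise. This gives
$$\|y_\tau\|_*\le\Xi\,(\tau\wedge s')^{-1/2},\qquad\Xi=C(1+b^{18}I^{30}).$$
Define
$$\Theta=\Xi\int_s^t\frac{\|\bar\rho_\tau^j\|_*}{\sqrt{\tau\wedge s'}}\,d\tau,\qquad K=\Xi\int_s^t\frac{\|\bar\rho_\tau'\|_*}{\sqrt{\tau\wedge s'}}\,d\tau.$$
The estimates above give $\|\Theta\|_{L^{12}}\le Cb^2$ and $\|K\|_{L^{12}}\le Cb^{-6}$. By (4.11), $\|y_\tau\|_1\le1+\Theta+K$. Set
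$$\theta(y)=\int_s^{t_j}\langle\rho_\tau^j,GS_\varepsilon y_\tau\rangle\,d\tau,$$
so that $|\theta(y)|\le\Theta$.

*Step 2: the remainder.* Write $y_\tau=\tilde y_\tau-e_\tau$, where $e$ is the Duhamel term containing $\rho'$. Then $\|e_\tau\|_1\le K$ and $\|\tilde y_\tau\|_1\le1+\Theta$.

On the support of $\rho^j$ we have $|x|^\sigma\le b^{-10}t$ and $\tau+\varepsilon\le b^{-10}t$. There Lemma A.1 gives $\|k_{t-\tau+\varepsilon}(\cdot-x)-k_t\|_{(t)}\le Cb^{-5}$. Hence
$$\|\tilde y_t-S_{t-s}y+\theta(y)k_t\|_{(t)}\le Cb^{-5}\Theta.$$
After time $t_j$, $\tilde y$ evolves by $S$. So $t^{1/2}\|\tilde y_\tau\|_*+t\|G\tilde y_\tau\|_\infty\le C(1+\Theta)$ on $[t/2,t]$. In particular $\|e_{t/2}\|_*\le C(1+\Theta)\Xi s'^{-1/2}$. Moreover,
$$e_t=J_{t/2,t}\,e_{t/2}+\int_{t/2}^tJ_{\tau,t}S_\varepsilon(\rho'_\tau\,GS_\varepsilon\tilde y_\tau)\,d\tau.$$
Apply (4.11) to the first term and the monotonicity of $\|\cdot\|_*$ to the second. We get $\|e_t\|_{(t)}\le CK(1+\Theta)$, which proves the bound on $\mathcal R$.

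*Step 3: comparison with the first-order term.* Take $y=k_s$, and drop $j$ from $r_{ji}$ and $\tau_{ji}$. Duhamel's formula gives
$$y_{\tau'}-k_{\tau'}=-\int_s^{\tau'}J_{\tau,\tau'}S_\varepsilon(\rho_\tau Gk_{\tau+\varepsilon})\,d\tau.$$
By Lemma A.1,
$$\|y_{\tau'}-k_{\tau'}\|_*\le C\int_s^{\tau'}\Big(\sum_ir_i^{-\sigma}\|\bar\rho_\tau^{ji}\|_*+\tau^{-1}\|\bar\rho_\tau'\|_*\Big)d\tau.$$
By Lemma 4.1 and (4.14), replacing $y_\tau$ by $k_\tau$ in $\theta(k_s)$ costs, in expectation, at most
$$Cn^{-5/4}\sum_{i,h=1}^n(r_h/r_i)^{\sigma/2}\min(1,\tau_h/\tau_i)^{7/8}+Cb^{-4}.$$
Since $\tau_h/\tau_i\asymp(r_i/r_h)^\sigma$, the summand decays geometrically in $|i-h|$. The cost is therefore at most $Cn^{-1/4}$.

On the support of $\rho^j$ we have $Gk_{\tau+\varepsilon}(x)\ge c|x|^{-\sigma}$. By Lemma 4.1, the times before $s$ contribute at most $Cn^{3/8}(bs/t_j)^{7/8}\le C$ to $\mathbb E\bar Q$. Therefore
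$$\mathbb E\theta(k_s)\ge c\,\mathbb EQ-C,\qquad Q=\iint\rho^j_\tau(x)|x|^{-\sigma}dx\,d\tau\ge0.$$

*Step 4: $Q$ is large.* Consider the integral in (4.7) on the support of $\rho^{ji}$. The other packets of stage $j$ contribute at most $CQ$, because $|x-x'|\ge|x'|/2$ for points in different annuli. For the remaining contribution use $e^{-u}\ge1-u$. This gives
$$Qe^{CQ}\ge\bar Q-\sum_ir_i^{-\sigma}\int_0^{t_j}\|\bar\rho^{ji}\|_*\,d\tau\int_0^{t_j}\|\bar\rho^{ji}+\bar\rho'\|_*\,d\tau.$$
The sum has expectation at most $C(n^{-1/4}+b^{-16})$. By Lemma 4.1, $Qe^{CQ}\ge cn^{1/8}-C$ with probability at least $1/2$. Hence $\mathbb EQ\ge c\log n-C$. ∎

#### The cost of the initial configuration

In the next lemma, $\eta$ is the random field of Proposition 3.3. Define $\iota>0$ by $b^{50\iota}=\sqrt2$.

**Lemma 4.3.** *Let $p\ge C_n/a^2$ with $C_n$ large. For every $\tau_*>0$ and all small $\varepsilon$ there is an event $\Omega$ of probability at least $1/2$ such that, for all $g$ and all $\tau\ge\tau_*$,*
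$$\mathbb E\big[\mathbf1_\Omega\,(P_\tau g^2(z_*))^{1/2}\big]\le C_*(1+\tau^{-\iota})\|g\|_{L^p(\mu_\varepsilon)}.$$
*The constant $C_*$ does not depend on $\tau_*$ or $\varepsilon$.*

*Proof.* Define $\xi^{(l)}$ from $\xi$ by replacing $\delta_0$ with $k_{2^{-l\sigma}}$ and keeping only the packets with $r_{ji}\ge2^{-l}$. Scaling and Lemma A.1 give
$$\|\xi^{(l)}\|_{H^1}^2\le C_*+C_nl/a^2,\qquad\|\xi-\xi^{(l)}\|_{\mathcal H}^2\le C_*2^{-l\sigma},$$
$$e^{a\xi^{(l)}(x)}\le C_na^{-2}(|x|+2^{-l})^{-2-a^2/4\pi}.$$
Put $z^{(l)}=\xi^{(l)}+\eta^{(l)}$. By Proposition 3.3, with probability at least $3/4$, all dyadic $l$ satisfy
$$\|z_*-z^{(l)}\|_{\mathcal H}^2\le C_*2^{-l\sigma/2},\qquad V(z^{(l)})\le C_*+C_nl/a^2.$$
Let $l(\tau)$ be the least dyadic $l$ with $2^{-l\sigma/2}\le\tau$. For each $l$, $V_\varepsilon(z^{(l)})\to V(z^{(l)})$ in probability. Define $\Omega$ by also requiring $V_\varepsilon(z^{(l)})\le V(z^{(l)})+1$ for the finitely many $l\le l(\tau_*)$.

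Let $l=l(\tau)$ and $h=(P_\tau g^4)^{1/4}$. Invariance gives $\|h\|_{L^p(\mu_\varepsilon)}\le\|g\|_{L^p(\mu_\varepsilon)}$. By (4.8), $(P_\tau g^2(z_*))^{1/2}\le C_*h(z^{(l)})$ on $\Omega$.

Now use Proposition 3.3 (2), the Cameron–Martin formula with the Cauchy–Schwarz inequality, and $\mu_0\le e^{V_\varepsilon}\mu_\varepsilon$. They give
$$\mathbb E\big[\mathbf1_\Omega h(z^{(l)})^{p/2}\big]\le C_*e^{C_nl/a^2}\|h\|_{L^p(\mu_\varepsilon)}^{p/2}.$$
Since $l\le2+C\log_+(1/\tau)$, the claim follows once $pa^2$ exceeds a constant depending only on $n$ and $\gamma$. ∎

#### Conclusion

Let $p$ be as in Lemma 4.3. Put $\lambda=b^{-3}/T_1$, which exceeds $10$ for small $t_0$, and let $f(z)=\lambda\langle z,1\rangle$. Suppose that $(\lambda-L)\mathfrak FC_b^\infty$ is dense in $L^p(\mu)$. Fix $u\in\mathfrak FC_b^\infty$ with
$$\|(\lambda-L)u-f\|_{L^p(\mu)}<\epsilon_0,$$
where $\epsilon_0$ is small in terms of $C_*$.

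Let $g=(\lambda-L_\varepsilon)u-f$. The function $|g|^pe^{-V_\varepsilon}$ is bounded by a multiple of $(1+\|z\|_E)^p$, uniformly in $\varepsilon$. By dominated convergence, $\|g\|_{L^p(\mu_\varepsilon)}<\epsilon_0$ for small $\varepsilon$. With $T_0=\infty$, set
$$\mathfrak e_j=T_j^{-1/2}\int_{T_j}^{T_{j-1}}\frac{e^{-\lambda(\tau-T_j)}}{\sqrt{\tau-T_j}}\,(P_\tau g^2(z_*))^{1/2}\,d\tau.$$

Let $j_*$ be any positive integer. Take $\tau_*=T_{j_*}$ and then $\varepsilon$ small. Lemma 4.3 gives $\mathbb E[\mathbf1_\Omega\mathfrak e_j]\le C_*2^{j/2}\epsilon_0$ for $j\le j_*$. Since $\sum_j2^{-j/2}<\infty$, a choice of $\epsilon_0$ independent of $j_*$ ensures that some realization of $\eta$ satisfies
$$\mathfrak e_j\le2^j/100\qquad(j\le j_*).$$
Fix this realization. From now on, expectations refer to the process $X$ started at $z_*$. Put
$$Z_t=GDu(X_t),\qquad c_j=\mathbb E\langle Z_{T_j},k_{T_j}\rangle,\qquad\mathcal N_j=\Big\|\sup_{\|y\|_{(T_j)}\le1}\langle Z_{T_j},y\rangle\Big\|_{L^2}.$$

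By Itô's formula, $u=e^{-\lambda t}P_tu+\int_0^te^{-\lambda\tau}P_\tau(f+g)\,d\tau$. Differentiate this identity in the direction $Gy$. For $s=T_{j+1}$ and $t=T_j$ we obtain
$$\langle Z_s,y\rangle=\mathbb E\Big[e^{-\lambda(t-s)}\langle Z_t,J_{s,t}y\rangle+\lambda\int_s^te^{-\lambda(\tau-s)}\langle1,J_{s,\tau}y\rangle\,d\tau\Bigm|\mathcal F_s\Big]+\operatorname{err}(y).\tag{4.15}$$
By (4.8), the supremum of $|\operatorname{err}(y)|$ over $\|y\|_{(s)}\le1$ has $L^2$ norm at most $\mathfrak e_{j+1}$.

For $j=0$ the first term is absent and only $\rho^0$ acts. Thus $\langle Z_{T_1},y\rangle$ equals $\frac\lambda{\lambda+1}\langle1,y\rangle$ up to an error of size $Cb^{-22}+\mathfrak e_1$, measured in the same way. Consequently $c_1\ge1/2$ and $\mathcal N_1\le2$.

For $j\ge1$, the time integral in (4.15) contributes at most $C\lambda tb^2\le C$. Insert Proposition 4.2 into the first term. Since $\theta$ is $\mathcal F_{t_j}$-measurable, the factor $\langle Z_t,k_t\rangle$ multiplying $\theta(y)$ may be replaced by
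$$\mathbb E[\langle Z_t,k_t\rangle\mid\mathcal F_{t_j}]=c_j+\zeta.$$
Here $\zeta$ is a function of $X_{t_j}$, and $\|\zeta\|_{L^2}\le Cb^{-5}\mathcal N_j$ by (4.9). By (4.10), the terms $\zeta\theta(y)$ and $\langle Z_t,\mathcal Ry\rangle$ contribute at most $Cb^{-3}\mathcal N_j$. Taking first the supremum over $y$, and then $y=k_s$, we find
$$\mathcal N_{j+1}\le C\big(\mathcal N_j+b^2|c_j|+1+\mathfrak e_{j+1}\big),$$
$$|c_{j+1}|\ge(c\log n-C)|c_j|-C\big(b^{-3}\mathcal N_j+1+\mathfrak e_{j+1}\big).$$

The constants here do not depend on $n$. For $n$ large, induction gives $\mathcal N_j\le b^2|c_j|$ and $|c_j|\ge2^{j-2}$ for all $j\le j_*$. But $\|k_t\|_1\le1$, so
$$2^{j_*-2}\le|c_{j_*}|\le\sup_{z\in E}\|GDu(z)\|_\infty<\infty.$$
The function $u$ was fixed before $j_*$, which is arbitrary. This contradiction proves Theorem 2.2. ∎

## Appendix A. Auxiliary results

The two lemmas concern $0<\gamma<1$.

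**Lemma A.1.** *We have $k_t\ge0$ and $\|k_t\|_1=e^{-t}$. For $0\le t\le4$, $d=|x|+t^{1/\sigma}$, $m\ge0$ and $s<2+m$,*
$$|\nabla^mA^{s/2}k_t(x)|\le Cd^{s-2-m},\qquad Gk_t(x)\asymp d^{-\sigma},\qquad Ak_t(x)=-\tfrac1{2\pi}\log d+O(1).$$

*Proof.* Positivity follows by subordination. By Poisson summation, the dyadic block of $\nabla^mA^{s/2}k_t$ at frequency $\ell$ is bounded by $C_R\ell^{2+m-s}e^{-ct\ell^\sigma}(1+\ell|x|)^{-R}$ for every $R$. Summing over $\ell$ gives the first estimate.

At $t=0$ the other two estimates are classical [AS]. Since $\partial_tk_t=-\Lambda k_t$, we have $k_t(x)\le Ct|x|^{-2-\sigma}$. So $k_t$ has mass at least $c$ within distance $Ct^{1/\sigma}$ of the origin, which gives the lower bound on $Gk_t$. The last estimate follows from $|\partial_tAk_t|\le Cd^{-\sigma}$ and $|\nabla Ak_t|\le Cd^{-1}$. ∎

**Lemma A.2.** *Let $\psi(x)=\chi(x/r)\cos(Nx_1)$, with $N$ an integer and $1/N\le r\le1/2$. Put $\alpha=(1+N^2)^{\sigma/2}$. Then*
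$$\|S_t\psi-e^{-t\alpha}\psi\|_\infty\le C(Nr)^{-1}\min\big(t\alpha,(t\alpha)^{-1}\big).$$

*Proof.* The Fourier coefficients of $\chi(\cdot/r)$ are $O(r^2(1+r|k|)^{-10})$. For $|k|\le N/2$, the symbol of $S_t$ at $k\pm(N,0)$ differs from $e^{-t\alpha}$ by at most $C(|k|/N)t\alpha e^{-ct\alpha}$. For $|k|>N/2$, bound the difference by $Ct|k|^\sigma$ if $t\alpha\le1$. If $t\alpha>1$, bound the two terms separately, using $\operatorname{Tr}S_t\le Ct^{-2/\sigma}$. ∎

We have used the following published results.

**(Q1) Moments of the chaos** [RV]. Suppose that a centred Gaussian field has covariance at most $\frac1{2\pi}\log_+\frac1{N|x-x'|}+C$. Let $\tilde M$ be its chaos, with Lebesgue mean and $a^2<8\pi$. For $\ell\ge N$ and $1\le q<8\pi/a^2$,
$$\mathbb E\tilde M(B(x,1/\ell))^q\le CN^{-2q}(N/\ell)^{2q-a^2q(q-1)/4\pi}.$$
The negative moments of $N^2\tilde M(B(x,1/N))$ are bounded.

**(Q2) Log-concavity.** Marginals of log-concave functions are log-concave (Prékopa; see [BL]). If $U$ is convex and $\nu\propto e^{-U}N(0,\Sigma)$, then [BL]
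$$\operatorname{Var}_\nu F\le\int\langle(\Sigma^{-1}+D^2U)^{-1}DF,DF\rangle\,d\nu.$$
If $\bar z$ is the mean of $\nu$ and $F$ is convex, then $\int F(z-\bar z)\,d\nu\le\int F\,dN(0,\Sigma)$ [H]. The results of Prékopa and Hargé extend to the functionals of Section 3.2 by Fatou's lemma and bounded convergence, since these functionals are limits of non-negative convex functions of finitely many coordinates.

**(Q3) Transport inequality** [T, FU]. A Gaussian measure and its conditioning on a set of measure $q$ can be coupled with mean square Cameron–Martin distance at most $2\log(1/q)$.

**(Q4) Maximal regularity** [dS]. If $\dot Y+\Lambda Y=F$, $Y_0=0$ and $1<r<\infty$, then $\|\Lambda Y\|_{L^r(0,T;H^s)}\le C_r\|F\|_{L^r(0,T;H^s)}$ for every real $s$.

## References

- [AKMR] S. Albeverio, H. Kawabi, S.-R. Mihalache, M. Röckner, Strong uniqueness for Dirichlet operators related to stochastic quantization under exponential/trigonometric interactions on the two-dimensional torus, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 24 (2023), 33–69; arXiv:2004.12383.
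- [AR] S. Albeverio, M. Röckner, Stochastic differential equations in infinite dimensions: solutions via Dirichlet forms, *Probab. Theory Related Fields* 89 (1991).
- [AS] N. Aronszajn, K. T. Smith, Theory of Bessel potentials I, *Ann. Inst. Fourier* 11 (1961).
- [BBD] R. Bauerschmidt, T. Bodineau, B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction, *Probab. Surv.* 21 (2024).
- [BBG] D. Bakry, F. Bolley, I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, *Probab. Theory Related Fields* 154 (2012); arXiv:1003.5072.
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [BL] H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22 (1976).
- [DD] G. Da Prato, A. Debussche, Gradient estimates and maximal dissipativity for the Kolmogorov operator in $\Phi^4_2$, *Electron. Commun. Probab.* 25 (2020).
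- [dS] L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, *Rend. Sem. Mat. Univ. Padova* 34 (1964).
- [DT] G. Da Prato, L. Tubaro, Self-adjointness of some infinite-dimensional elliptic operators and application to stochastic quantization, *Probab. Theory Related Fields* 118 (2000).
- [E] A. Eberle, *Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators*, Lecture Notes in Math. 1718, Springer, 1999.
- [FU] D. Feyel, A. S. Üstünel, Monge–Kantorovitch measure transportation and Monge–Ampère equation on Wiener space, *Probab. Theory Related Fields* 128 (2004).
- [H] G. Hargé, A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces, *Probab. Theory Related Fields* 130 (2004).
- [HKK] M. Hoshino, H. Kawabi, S. Kusuoka, Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus in the full $L^1$-regime, *Probab. Theory Related Fields* 185 (2023).
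- [JM] G. Jona-Lasinio, P. K. Mitter, On the stochastic quantization of field theory, *Comm. Math. Phys.* 101 (1985).
- [KN] H. Nagoji (joint work with H. Kawabi), Strong uniqueness of Dirichlet operators related to stochastic quantization for the $\exp(\Phi)_2$-model, conference abstract, 2025.
- [LR] V. Liskevich, M. Röckner, Strong uniqueness for certain infinite dimensional Dirichlet operators and applications to stochastic quantization, arXiv:math/9801144.
- [LRV] H. Lacoin, R. Rhodes, V. Vargas, A probabilistic approach of ultraviolet renormalisation in the boundary Sine-Gordon model, arXiv:1903.01394.
- [N] H. Nagoji, Maximal dissipativity for the Dirichlet operator associated to the dynamical $\Phi^4$ model on the plane, arXiv:2611.19677.
- [RV] R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, *Probab. Surv.* 11 (2014).
- [T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).
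- [W] L. Wu, Uniqueness of Nelson's diffusions II: infinite dimensional setting and applications, *Potential Anal.* 13 (2000).
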